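\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notations*}{Notations}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\title[The Short Pulse equation with periodic boundary data]{The Short Pulse equation on the half-line with arbitrary periodic boundary data: solvability and long-time asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Short Pulse equation $u_{xt}=u+\frac16(u^3)_{xx}$ on $x\le0$ with $u(0,t)$ and $u_x(0,t)$ prescribed. We show that this problem is locally solvable in the finite-energy class if and only if $\frac{d}{dt}u_x(0,t)$ is the product of $u(0,t)$ and a square integrable function. Our main result gives the long-time behavior for all such boundary data that are eventually periodic, with no smallness, finite-gap or genericity assumption. To every ray we attach a uniquely determined hyperelliptic curve, in general of infinite genus. For compactly supported initial data, the solution approaches along the ray the set of reflectionless solutions with this curve. We also find the mean intensity on every ray and the speed of the wave front, which can be infinite. The solution is taken in parametric form, so the results hold whether or not wave breaking occurs.
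\end{abstract}

\maketitle

\section{Introduction}

Since the work of Deift and Zhou \cite{DZ}, the Riemann--Hilbert (RH) form of the Inverse Scattering Transform has been the main tool for describing integrable equations at large times. If the solution does not decay, the method needs a $g$-function \cite{DVZ}, which is an Abelian integral on a curve depending on the ray. For focusing equations the Lax operator is not self-adjoint and the cuts of this curve are not known in advance. The existence of the $g$-function is then a problem in its own right \cite{KR,BT}.

The Unified Transform Method of Fokas \cite{F} brings initial boundary value (IBV) problems into the same framework. A basic problem here is the response of a medium at rest to a periodic signal applied at its boundary. For the focusing nonlinear Schr\"odinger equation, long-time asymptotics have been obtained for boundary values given by a single exponential \cite{BIK,BKSZ}; the admissibility of general periodic pairs is studied in \cite{LF}. The closely related step-like Cauchy problem has been analyzed for plane-wave backgrounds \cite{BV,BKS,BLS}. Recent papers develop the scattering theory for elliptic backgrounds \cite{GJZZ} and treat transition regions on a finite-genus background \cite{MF}. To our knowledge, all long-time results of this kind for focusing equations concern backgrounds of finite genus. A general periodic signal is different: its spectral curve has infinitely many non-real branch points.

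We treat general periodic signals for the Short Pulse (SP) equation
\begin{equation}\label{SP}
u_{xt}=u+\tfrac16(u^3)_{xx},
\end{equation}
derived by Sch\"afer and Wayne \cite{SW} for few-cycle optical pulses. Sakovich and Sakovich found its Lax pair and its transformation to the sine-Gordon equation \cite{SS05}. They also found pulse and loop solutions, which are moving plane curves and need not be graphs \cite{SS06}. For decaying data on the line, global existence for small data is proved in \cite{PS}, wave breaking is studied in \cite{LPS}, and long-time asymptotics are obtained in \cite{BSZ,Xu}. An RH formalism for spatially periodic data is given in \cite{KST}.

Karpenko and Shepelsky \cite{KS} recently developed the RH approach to \eqref{SP} on both half-lines; see also \cite{K}. They showed that the problem on $x\ge0$ takes no boundary data, whereas the problem on $x\le0$ takes two boundary functions, on which the global relation imposes no restriction. The left half-line is therefore the natural setting for a periodic signal. We consider \eqref{SP} with
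\begin{equation}\label{data}
u(x,0)=u_0(x),\quad x\le0;\qquad u(0,t)=v_0(t),\quad u_x(0,t)=v_1(t),\quad t\ge0,
\end{equation}
and ask two questions. Exactly which pairs $(v_0,v_1)$ can be prescribed? What happens at large times if the pair is periodic? The answers are as follows.

\begin{enumerate}[(1)]
\item The problem is locally solvable if and only if $v_1'=v_0g$ with $g\in L^2$. Under this condition the solution continues for all time as a moving curve (Theorem~\ref{thm:solv}).
\item For every such pair that is eventually periodic, and for every ray, the $g$-function exists and is unique (Theorem~\ref{thm:G}).
\item If $u_0$ has compact support, the translates of the solution along a ray are precompact, and all their limits are reflectionless solutions on the curve of the $g$-function (Theorem~\ref{thm:main}, the main result).
\item The $g$-function determines the mean intensity (Theorem~\ref{thm:mean}). The solution fails to decay behind a front whose speed is given by the branch points of the signal, and this speed can be infinite (Theorem~\ref{thm:front}).
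\end{enumerate}
We do not compute the phases of the limiting solutions or rates of convergence, and we do not decide for which signals the curve remains a graph forever.

The proofs use no contour deformations or parametrices. The Jost solution and the two Floquet solutions, suitably normalized, satisfy a common differential equation in the spectral parameter. In the upper half-plane its coefficient is $O(t)$ by the maximum principle, and the limit of this coefficient divided by $t$ yields both the curve and the limiting solutions. Deriving asymptotics from an equation in the spectral variable goes back to Laguerre, and was carried out for Pad\'e approximants in \cite{N,MRS}. Our uniqueness argument was guided by the relation between WKB limits and harmonic maps to trees, see \cite{KNPS}.

The paper is organized as follows.

In Section~\ref{sec:2}, we prove the solvability criterion.

In Section~\ref{sec:3}, we introduce the eigenfunctions and the spectral functions of a periodic signal. In Section~\ref{sec:4}, we derive and estimate the equation in the spectral parameter.

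In Section~\ref{sec:5}, we formulate and solve the problem for the $g$-function.

In Section~\ref{sec:6}, we prove the main theorem. In Section~\ref{sec:7}, we determine the mean values and the front.

\begin{notations*}
We use the Pauli matrices $\sigma_1,\sigma_3$ and put $J=\sigma_3\sigma_1$, $S(Q)=\cos Q\,\sigma_3+\sin Q\,\sigma_1$, and $e_1=(1,0)^T$. The Hermitian conjugate is denoted by $\dagger$, and $f^*(k)=\overline{f(\bar k)}$. The square of a traceless $2\times2$ matrix is identified with a scalar. Along with $k$ we use
\[
\zeta=-\frac1{4k},\qquad \Im\zeta=\frac{\Im k}{4|k|^2}.
\]
For functions of $k$, a prime means $d/dk$, and $\partial$ is the Wirtinger derivative. The open upper half-plane is $\C^+$.
\end{notations*}

\section{The solvability result}\label{sec:2}

Throughout, the data are real, $u_0'\in H^1(-\infty,0)$, the functions $v_0,v_1$ are continuous, and $v_0(0)=u_0(0)$, $v_1(0)=u_0'(0)$. A \emph{solution on $[0,T]$} is a function $u$ such that $u$ and $u_x$ are continuous on $(-\infty,0]\times[0,T]$, $\sup_t\|u_x(\cdot,t)\|_{H^1}<\infty$, equation \eqref{SP} holds in distributions, and \eqref{data} holds. We call the boundary data \emph{admissible on $[0,T]$} if
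\begin{equation}\label{adm}
v_1\text{ is absolutely continuous and } v_1'=v_0g\text{ for some }g\in L^2(0,T).
\end{equation}

As in \cite{SS05,KS}, we pass to the arc length $y$ and the angle $Q=\arctan u_x$. Put
\[
\eta(t)=\frac12\int_0^tv_0^2\sqrt{1+v_1^2}\,ds,\qquad \Omega=\{(y,t):t\ge0,\ y\le\eta(t)\}.
\]
We seek functions $F$ and $Q$ such that
\begin{gather}
F\Big(\int_0^x\sqrt{1+u_0'^2}\,dx'\Big)=\arctan u_0'(x),\qquad F(\eta(t))=\arctan v_1(t)-\int_0^tv_0\,ds,\label{F}\\
Q(y,t)=F(y)+\int_0^tv_0\,ds-\iint_{0<s<t,\ y<z<\eta(s)}\sin Q(z,s)\,dz\,ds.\label{Volt}
\end{gather}
If $F$ is continuous, then \eqref{Volt} is, on each set $y\ge y_1$, a Volterra equation in $t$ with a globally Lipschitz nonlinearity. So it has a unique continuous solution. Set
\begin{equation}\label{param}
\hat u(y,t)=v_0(t)-\int_y^{\eta(t)}\sin Q\,dz,\qquad x(y,t)=-\int_y^{\eta(t)}\cos Q\,dz.
\end{equation}
Since $Q=\arctan v_1$ at $y=\eta(t)$, differentiation gives
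\begin{equation}\label{sG}
Q_t=\hat u,\qquad \hat u_y=\sin Q,\qquad x_y=\cos Q,\qquad x_t=-\tfrac12\hat u^2 .
\end{equation}
We call the moving curve $y\mapsto(x,\hat u)$ the \emph{parametric solution}.

\begin{theorem}\label{thm:solv}
\begin{enumerate}[(i)]
\item If a solution on $[0,T]$ exists, then \eqref{adm} holds, and the graph of the solution is the parametric solution. In particular, it is unique.
\item If \eqref{adm} holds, the parametric solution exists on $[0,T]$. It is the graph of a solution on $[0,T']$ whenever $\sup_{t\le T'}|Q|<\pi/2$, and this is the case for small $T'>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) With $w=u_x$ and $q=\sqrt{1+w^2}$, equation \eqref{SP} reads
\begin{equation}\label{w}
w_t=uq^2+\tfrac12u^2w_x .
\end{equation}
Thus $w\in H^1_{loc}$ in both variables, and the chain rule gives $q_t=\frac12(u^2q)_x$. Hence there is a $C^1$ function $y$ with $dy=q\,dx+\frac12u^2q\,dt$ and $y(0,0)=0$. The map $(x,t)\mapsto(y,t)$ is a diffeomorphism onto $\Omega\cap\{t\le T\}$, and \eqref{w} turns into \eqref{sG}. This gives \eqref{param}, and then \eqref{Volt} with some function $F$. Taking $t=0$ and $y=\eta(t)$ in \eqref{Volt} gives \eqref{F}. Taking $t=T$ shows that $F\in H^1(0,\eta(T))$. Since $\eta$ is monotone and $C^1$, we get
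\[
(\arctan v_1)'=v_0+F'(\eta)\eta',\qquad \int_0^TF'(\eta)^2\eta'\,dt<\infty .
\]
As $\eta'=\frac12v_0^2\sqrt{1+v_1^2}$, this implies \eqref{adm}.

(ii) The right-hand side of the second formula in \eqref{F} has derivative $v_0g_1$ with $g_1\in L^2$. Because $v_0^2\le2\eta'$, the square of its increment over $[s,t]$ is at most $2(\eta(t)-\eta(s))\int_s^tg_1^2$. So $F$ is well defined, and $F\in H^1(-\infty,\eta(T))$ by F.~Riesz's criterion. By \eqref{Volt}, $Q-F$ is locally Lipschitz.

Integrate the identities $(1-\cos Q)_t=\frac12(\hat u^2)_y$ and $\frac12(Q_y^2)_t=(1-\cos Q)_y$ over $[y_1,0]\times[0,t]$. This bounds
\[
\int_{y_1}^0\big(1-\cos Q+Q_y^2\big)(y,t)\,dy+\int_0^t\hat u^2(y_1,s)\,ds
\]
uniformly in $y_1<0$ and $t\le T$. In particular $|Q(y,t)-F(y)|\le C\sqrt t$ for $y\le0$. With the continuity of $Q$ at the origin, this gives $\sup_{t\le T'}|Q|<\pi/2$ for small $T'$. Whenever this inequality holds, $(y,t)\mapsto(x,t)$ is a diffeomorphism, $w=\tan Q$ is bounded in $H^1$, and \eqref{sG} turns into \eqref{w}. Conditions \eqref{data} follow from \eqref{F} and \eqref{param}.
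\end{proof}

\begin{remark}
Although the global relation is void, the boundary functions are not independent near zeros of $v_0$. The data $u_0=0$, $v_0=v_1=t$ satisfy the compatibility conditions in \cite[Section~9]{KS}, but there is no solution on any time interval. On the other hand, periodic admissible pairs are plentiful: one can take any continuous periodic $v_0$ and any periodic $g\in L^2_{loc}$ such that $v_0g$ has mean zero.
\end{remark}

\section{Eigenfunctions and Spectral Functions}\label{sec:3}

From now on we make the following assumptions.
\begin{enumerate}[(H1)]
\item The pair $(v_0,v_1)$ is admissible on every $[0,T]$. For $t\ge t_0$ it has period $\tau$, and $v_0\not\equiv0$ there.
\item The function $u_0$ has compact support in $(-\infty,0]$.
\end{enumerate}
We write $P=(y,t)$ and $\Gamma(t)=(\eta(t),t)$. By (H1), $\eta(t)=\xi_*t+O(1)$ with $\xi_*>0$. Uniqueness for \eqref{Volt} gives $Q(y+\xi_*\tau,t+\tau)=Q(y,t)$ for $y\ge\eta(t_0)$, $t\ge t_0$. So the solution is exactly periodic in this zone next to the boundary, and our main concern is the rays $y=\xi t$ with $\xi<0$.

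\subsection{Transfer matrices}
In the variables $(y,t)$, the Lax pair of \cite{SS05} is
\begin{equation}\label{Lax}
\Phi_y=U\Phi,\quad \Phi_t=V\Phi,\qquad U=-ikS(Q),\quad V=-i\zeta\sigma_3-\tfrac12\hat uJ .
\end{equation}
The matrices $U,V,U_t,V_y$ are continuous, and $U_t-V_y+[U,V]=0$ by \eqref{sG}. Choose $y_0\le0$ with $F=0$ for $y\le y_0$. Let $\Phi(P,k)$ be the $C^1$ solution of \eqref{Lax} on $\Omega$ equal to $I$ at $O=(y_0,0)$. Then
\begin{equation}\label{free}
\Phi(y,0,k)=e^{-ik(y-y_0)\sigma_3},\qquad y\le y_0 .
\end{equation}
The transfer matrices $\Phi(P_2)\Phi(P_1)^{-1}$ have the following properties, by Gronwall's inequality and variation of constants.
\begin{enumerate}[(1)]
\item They are holomorphic in $\C\setminus\{0\}$, have determinant $1$, and satisfy $G(\bar k)^\dagger=G(k)^{-1}$. In particular they are unitary for real $k$.
\item For a horizontal segment ($t$ fixed) of length $l$, the transfer matrix $A$ is entire in $k$, with $A(0)=I$, $\|A\|\le e^{l|\Im k|}$ and $\|A'\|\le le^{l|\Im k|}$.
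\item For a vertical segment ($y$ fixed) of length $l$, the transfer matrix $B$ is entire in $\zeta$, with $\|B\|\le e^{l|\Im\zeta|}$ and $\|dB/d\zeta\|\le le^{l|\Im\zeta|}$.
\item Along $\Gamma$ we have
\begin{equation}\label{bdry}
\frac{d\Phi}{dt}=\Big(-\frac{ik}2v_0^2(\sigma_3+v_1\sigma_1)-i\zeta\sigma_3-\frac{v_0}2J\Big)\Phi .
\end{equation}
The transfer matrix from $\Gamma(s)$ to $\Gamma(t)$, $s<t$, has norm at most $\exp\big((\eta(t)-\eta(s))|\Im k|+(t-s)|\Im\zeta|\big)$. Its $k$-derivative obeys the same bound times $C(1+|k|^{-2})$.
\end{enumerate}
For a matrix function $X(k)$ we write $X_P=\Phi(P)X\Phi(P)^{-1}$.

\subsection{The monodromy matrix}
Since \eqref{bdry} is periodic, there is a matrix $M(k)$ with
\begin{equation}\label{mon}
\Phi(\Gamma(t+\tau))=\Phi(\Gamma(t))M,\qquad t\ge t_0 .
\end{equation}
Put
\[
\Delta=\tfrac12\tr M,\qquad N=M-\Delta I,\qquad a=N_{11},\qquad c=N_{21},\qquad \delta=N^2=\Delta^2-1 .
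\]
The discriminant $\Delta$ depends only on the periodic part of the boundary data. On the \emph{Floquet curve} $\omega^2=\delta(k)$ define
\[
\gamma=\tau^{-1}\log|\Delta+\omega| .
\]
This function changes sign with $\omega$, and $|\gamma|\le\xi_*|\Im k|+|\Im\zeta|$ by (4).

Let $P=(y,t)$ with $t\ge t_0$, and let $P^+=(y,t+\tau)$. Write $\Phi(P)=A(P)\Phi(\Gamma(t))$. Then \eqref{mon} gives
\begin{equation}\label{EB}
M_P=EB,\qquad E=A(P)A(P^+)^{-1},\qquad B=\Phi(P^+)\Phi(P)^{-1}.
\end{equation}
The factor $E$ is entire and $E(0)=I$. By \eqref{param}, $A_{11}(P,i\lambda)=1+\lambda x(P)+O(\lambda^2)$. Therefore, by \eqref{sG},
\begin{equation}\label{E11}
E_{11}(i\lambda)=1+\frac\lambda2\int_t^{t+\tau}\hat u^2(y,s)\,ds+O(\lambda^2).
\end{equation}

\begin{lemma}\label{lem:Delta}
\begin{enumerate}[(i)]
\item As $\lambda\downarrow0$, $2\Delta(i\lambda)e^{-\tau/(4\lambda)}=1+o(\lambda)$ and $|\gamma(i\lambda)|=\frac1{4\lambda}+o(\lambda)$.
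\item As $k\to0$, $\Delta=\cos\tau\zeta+o(e^{\tau|\Im\zeta|})$. For large $m$, on the annulus $\mathcal A_m$ given by $\big|\tau|\zeta|-(m+\frac12)\pi\big|\le\frac\pi4$, the function $\omega$ is single-valued, $|\omega|\ge C^{-1}e^{\tau|\Im\zeta|}$, and $|\gamma|\ge\frac12|\Im\zeta|$.
\item The Floquet curve has a branch point in $\C^+$. Consequently $c\not\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) and the asymptotics of $\Delta$ follow from \eqref{EB}, \eqref{E11} and Lemma~\ref{lem:ZS}. On $\mathcal A_m$ we have $|\sin\tau\zeta|\ge C^{-1}e^{\tau|\Im\zeta|}$, so there is a branch $\omega=-i(1+o(1))\sin\tau\zeta$. By Cauchy's estimate,
\[
\frac d{d\zeta}\log(\Delta+\omega)=\frac1\omega\frac{d\Delta}{d\zeta}=-i\tau+o(1).
\]
Integrating along a circle from the nearest real point, where $\gamma=0$, gives $\gamma=(1+o(1))\Im\zeta$. This proves (ii).

Suppose there is no branch point in $\C^+$. Then $\gamma$ is harmonic in $\C^+$ and is $O(\Im k+\Im\zeta)$. By the Herglotz representation it is a linear combination of $\Im k$ and $\Im\zeta$, so $|\gamma|=\Im\zeta$ by (i). However, for $k=i\lambda$ a real vector solution $Y$ of \eqref{bdry} satisfies
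\[
\frac d{dt}(Y_1^2-Y_2^2)=\Big(\lambda v_0^2+\frac1{2\lambda}\Big)|Y|^2-2v_0Y_1Y_2\ge\frac\lambda2v_0^2(Y_1^2-Y_2^2).
\]
Hence $|\gamma(i\lambda)|\ge\frac\lambda{4\tau}\int_{t_0}^{t_0+\tau}v_0^2\,dt$, a contradiction for large $\lambda$. Finally, $c\equiv0$ would give $\delta=a^2$.
\end{proof}

\subsection{Three eigenfunctions}
Let $\rho=cc^*\delta$, and let $Z$ be its set of zeros in $\C\setminus\{0\}$. Locally off $Z$, define
\begin{equation}\label{f}
f_0=-\frac{2\omega e_1}{\sqrt{2\omega c}},\qquad f_\pm=\pm\frac{(N\pm\omega)e_1}{\sqrt{2\omega c}} .
\end{equation}
Then
\begin{equation}\label{frel}
Nf_\pm=\pm\omega f_\pm,\qquad f_0+f_++f_-=0,\qquad |\det(f_i,f_j)|=1\quad(i\ne j).
\end{equation}
Thus $\Phi f_\pm$ are the Floquet solutions. By \eqref{free}, $\Phi f_0$ is the Jost solution, which decays as $y\to-\infty$ for $k\in\C^+$.

\section{The equation in the spectral parameter}\label{sec:4}

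Let $Y=\Phi(P)(f_+,f_-)$ and $\Lambda(P,k)=Y'Y^{-1}$. By \eqref{frel}, all three eigenfunctions satisfy
\begin{equation}\label{kODE}
(\Phi f_j)'=\Lambda(P)\,\Phi f_j,\qquad j=0,+,-.
\end{equation}
The matrix $\Lambda$ is traceless. Applying \eqref{kODE} at $O$ to $f_0$ and to $f_+-f_-$, we find
\begin{equation}\label{LO}
\Lambda(O)=\begin{pmatrix}\alpha&\beta\\0&-\alpha\end{pmatrix},\qquad \alpha=\frac{\delta'}{4\delta}-\frac{c'}{2c},\qquad \beta=\frac1c\Big(a'-\frac{a\delta'}{2\delta}\Big).
\end{equation}
If $G$ is the transfer matrix from $P_1$ to $P_2$, then
\begin{equation}\label{gauge}
\Lambda(P_2)=G'G^{-1}+G\Lambda(P_1)G^{-1}.
\end{equation}
So $\Lambda(P)$ is single-valued, and $c\delta\Lambda(P)$ is holomorphic in $\C\setminus\{0\}$. Although $\Phi$ grows exponentially with $P$, the matrix $\Lambda$ grows only linearly.

\begin{proposition}\label{prop:key}
There are constants $C$ and $\sigma$ such that, for all $P\in\Omega$ and all $k\neq0$ with $\Im k\ge0$,
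\[
\|c\delta\,\Lambda(P,k)\|\le C(1+|P|)\,\Theta(k),\qquad \Theta(k)=(1+|k|^{-2})e^{\sigma(\Im k+\Im\zeta)} .
\]
\end{proposition}

\begin{proof}
Let $K\subset\partial\Omega$ be the union of $[y_0,0]\times\{0\}$ and $\Gamma([0,t_0+\tau])$. By the bounds on transfer matrices, we can choose $\sigma$ so that $c\delta$, $c\delta\Lambda(P)$ and $c\Delta'N_P$ are $O(\Theta)$ for $P\in K$.

We claim that $c\delta\Lambda(P)=O(\Theta)$ for every $P\in\Omega$, with the same $\sigma$ and a constant depending on $P$. For $P=(y,0)$ with $y\le y_0$, this follows from \eqref{free}, \eqref{LO} and \eqref{gauge}, since the only off-diagonal entry is multiplied by $e^{-2ik(y-y_0)}$, which is bounded. For the remaining points of $\Gamma$ it follows from
\[
\Lambda(\Gamma(t+m\tau))=\Lambda(\Gamma(t))+m\frac{\Delta'}{\delta}N_{\Gamma(t)},\qquad t\ge t_0 .
\]
This identity holds because $m$ periods multiply $Y$ on the right by $(\Delta+\omega)^{m\sigma_3}$. An arbitrary $P$ is joined to $\partial\Omega$ by a horizontal segment, whose transfer matrix is holomorphic at $k=0$. It is also joined to $\partial\Omega$ by a vertical segment, whose transfer matrix is holomorphic at $k=\infty$. Using \eqref{gauge} with the first for $|k|\le1$ and with the second for $|k|\ge1$ proves the claim.

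Hence $k^2(k+i)^{-2}e^{i\sigma(k+\zeta)}c\delta\Lambda(P)$ is a bounded holomorphic function in $\C^+$. It is therefore bounded by its supremum over $\R\setminus\{0\}$. There $\Phi$ is unitary, so
\[
\|\Lambda(P)\|\le\|\Phi'(P)\|+\|\Lambda(O)\|\le|y-y_0|+\frac t{4k^2}+\|\Lambda(O)\| .
\]
Thus the supremum is at most $C(1+|P|)$.
\end{proof}

We say that points $P_n=(y_n,t_n)\in\Omega$ \emph{follow the ray $\xi$}, where $\xi\le\xi_*$, if $t_n\to\infty$ and $y_n/t_n\to\xi$. For such points put $W_n=\Lambda(P_n)/t_n$.

\begin{proposition}\label{prop:W}
Along a subsequence, $\rho W_n\to\rho W$ locally uniformly in $\{\Im k\ge0\}\setminus\{0\}$. The function $\rho W$ extends holomorphically to $\C\setminus\{0\}$, and $W(\bar k)^\dagger=-W(k)$.
\end{proposition}

\begin{proof}
Extend $\rho W_n$ to the lower half-plane as $-\rho(k)W_n(\bar k)^\dagger$. By Proposition~\ref{prop:key}, these functions are locally uniformly bounded in $\C\setminus\{0\}$. On $\R$ the matrix $\Phi'\Phi^{-1}$ is anti-Hermitian, so their jump across $\R$ equals
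\[
t_n^{-1}\Phi(P_n)\,\rho\big(\Lambda(O)+\Lambda(O)^\dagger\big)\,\Phi(P_n)^{-1}.
\]
Locally in $\R\setminus\{0\}$ the jump is $O(1/t_n)$ and its derivative is $O(1)$. So it tends to $0$ in $C^{1/2}_{loc}$. Near a real point, multiply the jump by a smooth cutoff and subtract its Cauchy integral. This integral tends to $0$ uniformly by the Plemelj--Privalov theorem. What remains is holomorphic and bounded near the point, and Montel's theorem applies.
\end{proof}

\section{The existence and uniqueness result for the $g$-function}\label{sec:5}

We describe the $g$-function through the growth rates of the three eigenfunctions. A \emph{triple} $b=(b_0,b_+,b_-)$ consists of real functions defined in $\C^+$ off a discrete set. The function $b_0$ is single-valued, while $b_+$ and $b_-$ are interchanged when $\omega$ changes sign. Introduce the triples
\[
b^0=(|\gamma|,\gamma,-\gamma),\qquad b^\infty=\begin{cases}(\xi,-\xi,-\xi)\Im k,&\xi\le0,\\ (\xi/\xi_*)\,b^0,&0\le\xi\le\xi_* .\end{cases}
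\]

\noindent\textbf{Problem G$(\xi)$:} Given $\Delta$ and $\xi\le\xi_*$, find a triple $b$ that satisfies the following conditions.
\begin{enumerate}[(G1)]
\item Local form: near each point outside a discrete set, $b$ is a fixed permutation of $(\Re\phi,-\Re\phi,|\Re\phi|)$, where $\phi$ is holomorphic and $\phi'\ne0$.
\item Behavior at $0$ and $\infty$: $b-b^0=O(\Im k)$ and $b-b^\infty=O(\Im\zeta)$, uniformly in $\C^+$.
\end{enumerate}

Neither the genus nor the position of the cuts is prescribed. In the usual terminology, $h=|b_0|$ is the modulus of the imaginary part of the $g$-function.

We will twice use the following form of the maximum principle.
\begin{equation}\label{MP}
\parbox{0.82\textwidth}{If a function is subharmonic in $\C^+$ off a discrete set and is at most $C\min(\Im k,\Im\zeta)$, then it is nonpositive.}
\end{equation}
Indeed, the isolated singularities are removable, and the majorant tends to $0$ at every point of $\R\cup\{\infty\}$.

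\begin{lemma}\label{lem:comp}
Let $b$ solve G$(\xi)$. Let $\tilde b$ be a triple of subharmonic functions that satisfies (G2) and
\begin{equation}\label{ultra}
\tilde b_l\le\max(\tilde b_i,\tilde b_j)\quad\text{whenever }\{i,j,l\}=\{0,+,-\}.
\end{equation}
Then $\tilde b_j\le b_j$ for all $j$. In particular, G$(\xi)$ has at most one solution.
\end{lemma}

\begin{proof}
The function $d=\max_j(\tilde b_j-b_j)$ is single-valued. Locally $b_i=-b_j$ is harmonic and $b_l=\max(b_i,b_j)$, for a suitable order of the indices. By \eqref{ultra}, $d=\max(\tilde b_i-b_i,\tilde b_j-b_j)$ there, so $d$ is subharmonic. By (G2) and \eqref{MP}, $d\le0$. Every solution of G$(\xi)$ satisfies the assumptions on $\tilde b$, which gives uniqueness.
\end{proof}

\begin{theorem}\label{thm:G}
For every $\xi\le\xi_*$, Problem G$(\xi)$ has exactly one solution $b$. If $P_n$ follow the ray $\xi$, then
\begin{equation}\label{rates}
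b_{j,n}:=t_n^{-1}\log|\Phi(P_n)f_j|\to b_j
\end{equation}
locally uniformly in $\C^+\setminus Z$. Every limit $W$ in Proposition~\ref{prop:W} satisfies
\[
W^2=R_\xi:=(2\partial b_0)^2 .
\]
In particular, $R_\xi$ extends to a meromorphic function in $\C\setminus\{0\}$ with $R_\xi\le0$ on $\R$.
\end{theorem}

\begin{proof}
The functions $b_{j,n}$ are subharmonic and locally uniformly bounded. By \eqref{kODE}, $|\nabla b_{j,n}|\le\|W_n\|$. Pass to a subsequence along which $W_n\to W$ and $b_{j,n}\to b_j$. In view of Lemma~\ref{lem:comp}, it suffices to show that $b$ solves G$(\xi)$ and that $W^2=(2\partial b_0)^2$. By \eqref{frel}, $b_i+b_j\ge0$ for $i\ne j$, and $b$ satisfies \eqref{ultra}. The latter says that the two largest members of $b$ are equal at every point.

\textbf{1.} \emph{Condition (G2).} By \eqref{mon} and \eqref{frel}, $t^{-1}\log|\Phi(\Gamma(t))f_j|\to b_j^0$. The horizontal segment from $P_n$ to $\Gamma(t_n)$ has length $(\xi_*-\xi+o(1))t_n$. Hence
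\begin{equation}\label{b0bound}
|b_j-b_j^0|\le(\xi_*-\xi)\Im k .
\end{equation}
Let $P_n'\in\partial\Omega$ lie vertically below $P_n$. Then $t_n^{-1}\log|\Phi(P_n')f_j|\to b_j^\infty$. For $\xi<0$ this follows from \eqref{free}, since $f_\pm$ have nonzero second components. For $\xi>0$ we have $P_n'=\Gamma(s_n)$ with $s_n/t_n\to\xi/\xi_*$. For $\xi=0$ we have $|P_n'|=o(t_n)$. Hence $|b_j-b_j^\infty|\le\Im\zeta$.

\textbf{2.} \emph{Local representation.} Suppose that $W^2\equiv0$. Near a generic point, holomorphic conjugations make $W$ as small as we like, and they do not affect the limits $b_j$. So $b_0$ is constant. This contradicts \eqref{b0bound} and Lemma~\ref{lem:Delta}(i).

Thus the points of $\C^+\setminus Z$ where $W^2\ne0$, which we call \emph{regular}, form the complement of a discrete set. Near a regular point $k_*$, Lemma~\ref{lem:WKB} gives
\begin{equation}\label{WKB}
\Phi(P_n)f_j=G_n\begin{pmatrix}p_{j,n}^+e^{t_n\phi_n}\\ p_{j,n}^-e^{-t_n\phi_n}\end{pmatrix}
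\end{equation}
with constants $p_{j,n}^\pm$. Along a further subsequence, $t_n^{-1}\log|p_{j,n}^\pm|\to p_j^\pm\in[-\infty,\infty)$. Then
\begin{equation}\label{max}
b_j=\max(p_j^++\psi,\ p_j^--\psi),\qquad \psi=\Re\phi,\quad\psi(k_*)=0,\quad \phi'^2=W^2 .
\end{equation}
By \eqref{frel}, the numbers $p_{i,n}^+p_{j,n}^--p_{i,n}^-p_{j,n}^+$ are bounded. Therefore
\begin{equation}\label{cancel}
p_i^++p_j^-=p_i^-+p_j^+\quad\text{if one of the two sides is positive.}
\end{equation}

\textbf{3.} \emph{The function $D=\min_{i\ne j}(b_i+b_j)$ vanishes.} We know that $D\ge0$. We check the local sub-mean inequality at a regular point $k_*$. It is trivial if $D(k_*)=0$. If $b_i<b_j=b_l$ at $k_*$, then the same holds nearby, and $D=b_i+b_j$ is subharmonic.

In the remaining case all $b_j(k_*)$ equal some $d>0$, so that $\max(p_j^+,p_j^-)=d$ for all $j$. If $p_i^-<d$ for one $i$, then $p_i^+=d$, and \eqref{cancel} excludes $p_j^-=d$ for the other $j$. So all $b_j$ equal $d+\psi$ near $k_*$. Likewise, if some $p_i^+<d$, they all equal $d-\psi$. Otherwise they all equal $d+|\psi|$. In each case $D$ is subharmonic near $k_*$.

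The same minimum formed from $b^0$ or from $b^\infty$ is zero. By (G2) and \eqref{MP}, $D\equiv0$.

\textbf{4.} \emph{Condition (G1).} By step 3, at each point $b$ is a permutation of $(-h,h,h)$ with $h\ge0$. Suppose $h(k_*)>0$. By \eqref{max}, both $h$ and $-h$ are convex functions of $\psi$ with slopes $\pm1$ near $k_*$. So $h=h(k_*)\pm\psi$, which gives (G1). Suppose $h(k_*)=0$. Then near $k_*$ each $b_j$ is one of $\psi,-\psi,|\psi|$. Exactly one $b_j$ is negative on each side of the curve $\psi=0$, so each of the three functions occurs once. This again gives (G1). In both cases $(2\partial b_0)^2=\phi'^2=W^2$ wherever $h>0$.
\end{proof}

Let $\mathcal R_\xi$ be the normalization of the curve $w^2=R_\xi(k)$ over $\C\setminus\{0\}$. For $\xi<0$ put
\[
k_0=\frac1{2\sqrt{|\xi|}},\qquad \theta=\xi\Im k+\Im\zeta .
\]
In $\C^+$ we have $\theta>0$ for $|k|<k_0$ and $\theta<0$ for $|k|>k_0$.

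\begin{proposition}\label{prop:R}
\begin{enumerate}[(i)]
\item The differential $w\,dk$ is holomorphic on $\mathcal R_\xi$, and $\Re(w\,dk)=dH$ for a harmonic function $H$ with $|H|=h$ over $\C^+$. In particular all periods of $w\,dk$ are imaginary, and $h$ and $b_0$ are continuous in $\C^+$.
\item If $\xi<0$, then $b_0<0$ for $|k|>k_0$. The function $2\partial b_0$ extends holomorphically to $k_0<|k|\le\infty$ and equals $-i\xi$ at $\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) In (G1), choose the sign of $\phi$ so that $\phi'=w$, and put $H=\Re\phi$. This is a single-valued harmonic function on the part of $\mathcal R_\xi$ over $\C^+$, off a discrete set. It is $O(\Im k+\Im\zeta)$, so it extends across $\R\setminus\{0\}$ by $H(\bar k,-\bar w)=-H(k,w)$. Being locally bounded, it extends to the exceptional points.

(ii) By step 1 above, $|b_0-\xi\Im k|\le\Im\zeta$. So $b_0\le\theta<0$ for $|k|>k_0$, and $b_0$ is harmonic there. The odd reflection of $b_0-\xi\Im k$ is harmonic in $|k|>k_0$ and vanishes at $\infty$.
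\end{proof}

\section{The long-time asymptotics along rays}\label{sec:6}

Finite-gap solutions are characterized by a matrix, polynomial in $k$, that commutes with the Lax pair, see for instance \cite{PiSt}. Its eigenvectors form the Baker--Akhiezer function. We use the same notion for curves whose branch points may accumulate at $0$.

Fix $\xi<0$. Let $Q$ be a continuous solution of $Q_{yt}=\sin Q$ on $\R^2$ such that $\hat u=Q_t$ is in $L^2_{loc}$ on each vertical line. We call $Q$ \emph{reflectionless with the curve $\mathcal R_\xi$}, and write $Q\in\mathcal S_\xi$, if there is a traceless matrix $W(P,k)$, meromorphic in $k\in\C\setminus\{0\}$, with the following properties for all $P\in\R^2$.
\begin{enumerate}[(a)]
\item $W_y=[U,W]$, $W_t=[V,W]$, $W^2=R_\xi$, and $W(\bar k)^\dagger=-W(k)$.
\item $W$ is holomorphic at $k=\infty$, and $W(P,\infty)=-i\xi S(Q(P))$.
\item In a punctured neighborhood of $k=0$, $\sqrt{\delta/R_\xi}\,W$ is holomorphic and $O(e^{\tau|\Im\zeta|})$.
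\end{enumerate}
By Lemma~\ref{lem:Delta}(ii), condition (c) makes $W/\sqrt{R_\xi}$ bounded on the annuli $\mathcal A_m$, uniformly in $m$. It replaces holomorphy at $0$. The class $\mathcal S_\xi$ depends only on $\Delta$ and $\xi$. It includes solitons traveling on the background, which appear as additional poles of $W/\sqrt{R_\xi}$.

\begin{theorem}\label{thm:main}
Assume (H1) and (H2), and let $\xi<0$.
\begin{enumerate}[(i)]
\item Near $k=0$, the curve $\mathcal R_\xi$ has the same branch points as the Floquet curve. It has no branch points in $|k|>k_0$, and finitely many in between.
\item Let $P_n$ follow the ray $\xi$. Then there are a subsequence, integers $m_n$, and $Q^\infty\in\mathcal S_\xi$ such that
\[
Q(P_n+\cdot)-2\pi m_n\to Q^\infty,\qquad Q_y(P_n+\cdot)\to Q_y^\infty
\]
locally uniformly on $\R^2$. Moreover, $\hat u(P_n+\cdot)\to Q_t^\infty$ in $L^2_{loc}(dt)$, locally uniformly in $y$.
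\item The matrix $W$ of $Q^\infty$ can be chosen so that $\rho W$ is holomorphic in $\C\setminus\{0\}$ and $W$ has no poles at points of $\C^+$ where $h>0$.
\end{enumerate}
\end{theorem}

By \eqref{sG}, the function $x(P_n+\cdot)-x(P_n)$ then converges locally uniformly too. So the SP profile, seen from the point $P_n$, converges to the profile associated with $Q^\infty$. No ray $\xi<0$ is excluded, and $y_n/t_n$ may approach $\xi$ at any rate. The theorem therefore covers all transition regions between different curves.

Pass to a subsequence as in Proposition~\ref{prop:W}. We begin with a lemma.

\begin{lemma}\label{lem:inv}
Let $k_*\in\C^+$, $h(k_*)>0$, and let $b_j$ be the negative member of $b$ near $k_*$. Let $\Sigma$ be traceless and holomorphic near $k_*$, with $\Sigma f_j=f_j$. Then
\[
\Sigma_{P_n}\to W/(2\partial b_j)
\]
uniformly near $k_*$. In particular, $W/(2\partial b_j)$ and $W$ are holomorphic at $k_*$.
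\end{lemma}

\begin{proof}
By the maximum principle, it suffices to prove the convergence at regular points. Take $l\ne j$. The functions $b_j$ and $b_l=-b_j$ are harmonic. Changing the sign of $\phi$ if necessary, we have $b_j=p_j^++\psi$ and $b_l=p_l^--\psi$, and the other terms in \eqref{max} are strictly smaller. By \eqref{WKB}, the lines spanned by $\Phi(P_n)f_j$ and $\Phi(P_n)f_l$ converge to those spanned by the columns of $G$.

The second eigenvector of $\Sigma$ is $f_l$ plus a bounded multiple of $f_j$. Since $b_j<b_l$, its image under $\Phi(P_n)$ has the same limiting direction as $\Phi(P_n)f_l$. Hence $\Sigma_{P_n}\to G\sigma_3G^{-1}=W/\phi'$, and $\phi'=2\partial b_j$.

For the last assertion we need one such $\Sigma$ near an arbitrary $k_*$ with $h(k_*)>0$. If $j=0$, take $\sigma_3$. If $j=\pm$, the negative member of $b$ singles out a branch of $\omega$, which is therefore holomorphic at $k_*$. The line of $f_j$ then extends holomorphically to $k_*$, and we take a constant transversal line as the second eigenspace.
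\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $R=R_\xi$ and $\Pi_P=\Phi(P)\sigma_3\Phi(P)^{-1}$. Choose a circle $|k|=r_1>k_0$ and a circle $|k|=r_0$ inside an annulus $\mathcal A_m$ with large $m$, both free of zeros of $\rho$ and $R$. On the upper half of the first circle, $b_0<0$. On the upper half of the second, $\min(b_+,b_-)<0$ by \eqref{b0bound} and Lemma~\ref{lem:Delta}(ii).

\textbf{1.} \emph{The matrices $\Pi_{P_n}$ are bounded on $|k|=r_1$, and $M_{P_n}$ are bounded on $|k|=r_0$.} By symmetry, it suffices to consider the upper semicircles. Let $X=\Pi_{P_n}$ on the first and $X=N_{P_n}/\omega$ on the second. Then $\tr X=0$, $X^2=1$, and $\|X\|=1$ at the real endpoints. Lemma~\ref{lem:inv}, with $\Sigma=\sigma_3$ or $\Sigma=\pm N/\omega$, bounds $X$ away from the endpoints. It remains to treat a short arc at each endpoint.

On these arcs we have
\begin{equation}\label{X}
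X'=t_n[W_n,X]+O(1).
\end{equation}
For $N_{P_n}/\omega=Y\sigma_3Y^{-1}$ there is no error term. For $\Pi_{P_n}$ the error is $-[\Lambda(O),\sigma_3]_{P_n}$, whose norm is $2|\beta|\,|\Phi(P_n)e_1|^2$. This is bounded because, for large $n$ and $|k|=r_1$,
\[
|\Phi(P_n)e_1|\le e^{(y_n-y_0)\Im k+t_n\Im\zeta}\le1 .
\]

Let $s$ be the arc length. At the real endpoint, $R<0$ and $dk/ds=\pm i$. So on a short arc the matrix $W\,dk/ds$ has eigenvalues $\pm\nu(s)$ with $\Re\nu\ge\nu_0>0$. Write $X$ in a smooth eigenbasis of this matrix, and put $\mu=\max(|X_{12}|,|X_{21}|)$. Since $X^2=1$, we have $\|X\|\le C(1+\mu)$. By Proposition~\ref{prop:W}, $W_n\to W$ uniformly on the closed arc. Thus \eqref{X} gives
\[
\frac{dX_{12}}{ds}=2t_n\nu X_{12}+o(t_n)(1+\mu),\qquad \frac{dX_{21}}{ds}=-2t_n\nu X_{21}+o(t_n)(1+\mu).
\]
For large $n$, at a point where $\mu\ge1$, the modulus of the larger entry has a nonzero derivative. So $\mu$ has no interior maximum with value at least $1$. It is bounded at both ends of the arc, hence on the whole arc.

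The transfer matrices from $P_n$ to $P_n+P$ are bounded on both circles, locally uniformly in $P\in\R^2$. So the same bounds hold at the points $P_n+P$.

\textbf{2.} \emph{Compactness.} For $y\le y_0$, formula \eqref{free} gives $\Pi_P=B\sigma_3B^{-1}$, where $B$ is the transfer matrix from $(y,0)$ to $P$. It is holomorphic at $k=\infty$, with $B(\infty)=e^{-QJ/2}$. Hence
\begin{equation}\label{Pi}
\Pi_P=S(Q)+\Pi_1/k+\cdots,\qquad Q_y\,S(Q+\tfrac\pi2)=-i[S(Q),\Pi_1].
\end{equation}
The second identity is the constant term of $\partial_y\Pi_P=[U,\Pi_P]$. By step 1 and Cauchy's estimate, $Q_y(P_n+\cdot)$ is locally uniformly bounded.

Now use the factorization \eqref{EB} at $P_n+P$. By step 1, its entire factor $E$ is bounded on $|k|=r_0$, and hence in the disk. By \eqref{E11}, $\hat u(P_n+\cdot)$ is bounded in $L^2$ on vertical segments, locally uniformly.

By the Arzel\`a--Ascoli theorem, a subsequence of $Q(P_n+\cdot)-2\pi m_n$ converges locally uniformly to a solution $Q^\infty$ of the sine-Gordon equation. On vertical segments, $\hat u(P_n+\cdot)\to\hat u^\infty=Q_t^\infty$ weakly in $L^2$. Passing to the limit in the integral form of \eqref{Lax}, we get
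\[
\Phi(P_n+P)\Phi(P_n)^{-1}\to\Phi^\infty(P)
\]
locally uniformly in $P$ and $k\ne0$, where $\Phi^\infty$ solves the Lax pair of $Q^\infty$. By Montel's theorem, we may also assume that $\Pi_{P_n}$ converges in $r_1<|k|\le\infty$ and that $M_{P_n}$ converges in $0<|k|<r_0$. Then for every $P$,
\[
\Pi_{P_n+P}\to\Pi^\infty(P),\qquad M_{P_n+P}\to M^\infty(P)=E^\infty B^\infty .
\]
Here $E^\infty$ is holomorphic in $|k|<r_0$, and $B^\infty$ is the vertical transfer matrix of $Q^\infty$ over time $\tau$. The convergence of $Q_y$ follows from \eqref{Pi}.

\textbf{3.} \emph{Identification of the limit.} Put $W(P,k)=\Phi^\infty(P)W(k)\Phi^\infty(P)^{-1}$. Property (a) and statement (iii) follow from Proposition~\ref{prop:W}, Theorem~\ref{thm:G} and Lemma~\ref{lem:inv}.

By Lemma~\ref{lem:inv} and analytic continuation, $W(P)=2\partial b_0\,\Pi^\infty(P)$ in $|k|>r_1$. With Proposition~\ref{prop:R}(ii) and \eqref{Pi}, this gives (b).

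By the same lemma, $N^\infty=M^\infty-\Delta I$ is proportional to $W$ on an open set just inside the upper semicircle $|k|=r_0$. Hence $N^\infty(P)=\varkappa W(P)$ in $0<|k|<r_0$, with a meromorphic scalar $\varkappa(k)$. Squaring gives $\varkappa^2=\delta/R$. This proves (c), since $E^\infty B^\infty=O(e^{\tau|\Im\zeta|})$ near $0$. It also shows that $\mathcal R_\xi$ and the Floquet curve have the same branch points in $|k|<r_0$. The rest of (i) follows from Proposition~\ref{prop:R}(ii) and the fact that $R$ is meromorphic.

\textbf{4.} \emph{Strong convergence of $\hat u$.} Fix a vertical segment of length $\tau$. The derivatives at $0$ of the factors $E$ converge. So by \eqref{E11}, the integrals of $\hat u^2(P_n+\cdot)$ over the segment have a limit $L$, and $E_{11}^\infty(i\lambda)=1+\lambda L/2+O(\lambda^2)$. We have $\tr(E^\infty B^\infty)=2\Delta$. Comparing Lemma~\ref{lem:ZS} with Lemma~\ref{lem:Delta}(i), we find that $L$ is the integral of $(\hat u^\infty)^2$ over the segment. Thus the weak convergence is strong. It is locally uniform in $y$ because $\hat u_y=\sin Q$.
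\end{proof}

\section{The mean values and the wave front}\label{sec:7}

\subsection{The mean values}
As usual for the SP equation, the variable $x$ is recovered at $k=0$. Assumption (H2) is not needed here.

\begin{theorem}\label{thm:mean}
Assume (H1), and let $u_0'\in H^1(-\infty,0)$ be arbitrary. Let $b(\xi,k)$ be the solution of G$(\xi)$. Then the limit
\[
\mathcal X(\xi)=\lim_{\lambda\downarrow0}\frac1\lambda\Big(b_0(\xi,i\lambda)-\frac1{4\lambda}\Big)
\]
exists, and $x(\xi t,t)/t\to\mathcal X(\xi)$ as $t\to\infty$, locally uniformly in $\xi<\xi_*$. For $\xi<0$,
\begin{equation}\label{intensity}
\frac1t\int_0^t\hat u^2(\xi t,s)\,ds\to2\big(\xi-\mathcal X(\xi)\big).
\end{equation}
\end{theorem}

\begin{proof}
Problem G$(\xi)$ does not involve $u_0$. So it is solvable by Theorem~\ref{thm:G}, applied with any compatible compactly supported initial data.

\textbf{1.} We first extend \eqref{rates} to general $u_0$. Normalize $\Phi$ at the origin. We have $F(y)\to0$ as $y\to-\infty$, so for $k\in\C^+$ the $y$-equation at $t=0$ has an exponential dichotomy with exponents $\pm\Im k$. Let the holomorphic vector $\chi(k)$ span the line of decaying solutions. In \eqref{f}, replace $e_1$ by $\chi$ and $c$ by $\det(\chi,N\chi)$. This determinant is not identically zero, by Lemma~\ref{lem:Delta}(iii). Relations \eqref{frel} and step 1 of the proof of Theorem~\ref{thm:G} remain valid.

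The upper semicontinuous regularizations of $\limsup b_{j,n}$ are subharmonic, by the Brelot--Cartan theorem. They satisfy (G2) and \eqref{ultra}. So Lemma~\ref{lem:comp} gives $\limsup b_{j,n}\le b_j$. We also have $b_{i,n}+b_{j,n}\ge0$, and for each $j$ and $k$ there is $i\ne j$ with $b_i=-b_j$. Hence \eqref{rates} holds pointwise off a discrete set independent of $\xi$.

\textbf{2.} Take a small $i\lambda$ outside this set. Put $Y=\Phi(P,i\lambda)f_0$, $\ell=\log|Y|$, and $\mu=|Y_2|/|Y|$. By \eqref{Lax} and \eqref{sG},
\begin{equation}\label{ell}
\ell_t=\frac{1-2\mu^2}{4\lambda},\qquad |\ell_y|\le\lambda,\qquad |\ell_y-\lambda x_y|\le4\lambda\mu .
\end{equation}
Let $\mathcal X_\lambda(\xi)=(b_0(\xi,i\lambda)-|\gamma(i\lambda)|)/\lambda$. These functions are $1$-Lipschitz by \eqref{ell}, and they vanish at $\xi_*$.

Fix $0<t_1<t_2$ and $y_1<\xi_*t_1$. Let $K_\nu$ be the part of $\Omega$ where $\nu t_1<t<\nu t_2$ and $y>\nu y_1$. For bounded $\xi$ we have $b_0(\xi,i\lambda)=\frac1{4\lambda}+O(\lambda)$, by \eqref{b0bound} and Lemma~\ref{lem:Delta}(i). Integrating the first relation in \eqref{ell} along verticals and using \eqref{rates}, we obtain
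\[
\limsup_{\nu\to\infty}\nu^{-2}\iint_{K_\nu}\mu^2\,dy\,dt\le C\lambda^2 .
\]
Integrate the last relation in \eqref{ell} along horizontals, and recall that $x=0$ on $\Gamma$. The Cauchy--Schwarz inequality gives
\[
\limsup_{\nu\to\infty}\Big|\int_{t_1}^{t_2}\Big(\frac{x(\nu y_1,\nu t)}\nu-t\,\mathcal X_\lambda(y_1/t)\Big)dt\Big|\le C\lambda .
\]
So the integral of the first term has a limit as $\nu\to\infty$, and that of the second has the same limit as $\lambda\to0$. By the Arzel\`a--Ascoli theorem, $\mathcal X_\lambda$ converges locally uniformly. By Lemma~\ref{lem:Delta}(i) and the continuity of $b_0$ in $k$, the limit is $\mathcal X$.

The function $x$ is monotone in $t$ and $1$-Lipschitz in $y$. So the convergence of the integrals implies that $x(\nu y,\nu t)/\nu\to t\mathcal X(y/t)$ locally uniformly. Finally, \eqref{intensity} follows from $x_t=-\hat u^2/2$ and $x(y,0)/y\to1$.
\end{proof}

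\subsection{The wave front}
Let $\kappa$ be the infimum of $|k|$ over the branch points of the Floquet curve. By Lemma~\ref{lem:Delta}(iii), $\kappa<\infty$. Put
\[
\xi_f=-\frac1{4\kappa^2}\in[-\infty,0).
\]

\begin{theorem}\label{thm:front}
Assume (H1) and (H2).
\begin{enumerate}[(i)]
\item If $\xi_f<\xi<0$, then $\mathcal R_\xi$ has branch points and $0\notin\mathcal S_\xi$. Thus the translates of the solution do not tend to zero along any sequence that follows the ray $\xi$.
\item If $\xi\le\xi_f$, then $R_\xi=-\big(\xi+\frac1{4k^2}\big)^2$ and $\mathcal X(\xi)=\xi$. Except for a discrete set of such $\xi$, $Q\to0$ modulo $2\pi$ along the ray.
\item If $v_0\notin C^1[t_0,\infty)$, then $\xi_f=-\infty$, and $\mathcal R_\xi$ has infinite genus for every $\xi<0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal D=\C^+\cap\{|k|<k_0\}$. There are no real branch points, because $\delta\le0$ on $\R$. So $\xi\le\xi_f$ if and only if $\omega$ is single-valued in $\mathcal D$.

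(i) Suppose that $\mathcal R_\xi$ has no branch points. On one sheet, $H$ is then a harmonic function in $\C^+$ of size $O(\Im k+\Im\zeta)$, so it is a linear combination of $\Im k$ and $\Im\zeta$. By (G2), $h=|\xi\Im k\pm\Im\zeta|$. The function $b_0$ changes sign on the imaginary axis, so $h=|\theta|$ and $b_0=\theta$. In $\mathcal D$, exactly one of $b_\pm$ is then negative at each point. This singles out a branch of $\omega$ in $\mathcal D$, a contradiction.

If $0\in\mathcal S_\xi$, then (a) gives $W_{12}(y,0,k)=e^{-2iky}W_{12}(0,0,k)$. By (b), $W_{12}\equiv0$. So $R_\xi=W_{11}^2$, and there are no branch points.

(ii) The function $\gamma$ is harmonic in $\mathcal D$. Its odd reflection is harmonic in the punctured disk and is $O(1/|k|)$. By Lemma~\ref{lem:Delta}(i), $\gamma=\Im\zeta+O(\Im k)$ for one of the branches of $\omega$. With this branch, put
\[
b=(\theta,\theta,-\theta)\ \text{ in }\mathcal D,\qquad b=(\theta,-\theta,-\theta)\ \text{ in }\C^+\setminus\mathcal D .
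\]
This triple solves G$(\xi)$, which gives $R_\xi$ and $\mathcal X(\xi)$.

Exclude the discrete set of $\xi$ for which the circle $|k|=k_0$ meets $Z$. For a limit in Theorem~\ref{thm:main}, consider $\widehat W=W/(2\partial\theta)$. It has no poles off $\R$, by Lemma~\ref{lem:inv}, the choice of $\xi$, and symmetry. It has norm $1$ on $\R$, is holomorphic at $\infty$, and is bounded on the annuli $\mathcal A_m$. So it does not depend on $k$, and $\widehat W=S(Q^\infty)$ by (b). Near $0$, Lemma~\ref{lem:inv} with $\Sigma=-N/\omega$ gives $\widehat W=N^\infty/\omega$. By Lemma~\ref{lem:ZS}, this tends to $\sigma_3$ as $k=i\lambda\to0$. Hence $Q^\infty\in2\pi\mathbb Z$.

(iii) Suppose that $\kappa>0$. By Lemma~\ref{lem:Delta}(ii) and Rouch\'e's theorem, the zeros of $\delta$ near $k=0$ come in pairs, one pair close to each point $\zeta=m\pi/\tau$. Each pair must be a double zero, which is real by symmetry. Let $P\in\Omega$ with $t\ge t_0$. The matrix $N_P/\omega$ has norm $1$ on $\R$, so it is holomorphic in a punctured neighborhood of $0$. It is bounded on the annuli $\mathcal A_m$ by \eqref{EB}. Hence
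\[
N_P/\omega=\sigma_3+kX_1(P)+\cdots,
\]
where $X_1$ is $C^1$ by Cauchy's formula. The constant term of the $t$-equation for $N_P/\omega$ reads $\hat u\sigma_1=-\frac i4[\sigma_3,X_1]$. So $\hat u$ and $v_0=\hat u\circ\Gamma$ are $C^1$ for $t\ge t_0$, a contradiction. Thus $\kappa=0$, and the genus is infinite by Theorem~\ref{thm:main}(i).
\end{proof}

\appendix

\section{Basic facts about linear systems}

\begin{lemma}\label{lem:ZS}
Let $u\in L^2(0,\tau)$ be real, and let $B$ be the transfer matrix of $Y_t=(-i\zeta\sigma_3-\frac u2J)Y$ over $[0,\tau]$. Let $E$ be holomorphic near $k=0$, with $E(i\lambda)=I+\lambda E_1+O(\lambda^2)$. Then
\begin{align*}
EB&=e^{-i\tau\zeta\sigma_3}+o(e^{\tau|\Im\zeta|}),&&k\to0,\\
e^{-\tau/(4\lambda)}\tr(EB)(i\lambda)&=1+\lambda\Big((E_1)_{11}-\frac12\int_0^\tau u^2\,dt\Big)+o(\lambda),&&\lambda\downarrow0 .
\end{align*}
\end{lemma}

\begin{proof}
The first formula is the standard consequence of the Neumann series and the Riemann--Lebesgue lemma. For $k=i\lambda$, multiply the fundamental solution by $e^{-t/(4\lambda)}$. Its columns then have norm at most $1$ and satisfy
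\[
\frac{dY_1}{dt}=-\frac u2Y_2,\qquad Y_2(t)=Y_2(0)e^{-t/(2\lambda)}+\lambda\,K_\lambda*(uY_1),
\]
where $K_\lambda(t)=(2\lambda)^{-1}e^{-t/(2\lambda)}$, $t>0$, is an approximate identity.

For the first column we get in turn $\|Y_2\|_{L^2}=O(\lambda)$, $Y_1=1+O(\lambda)$, and $\|Y_2-\lambda u\|_{L^2}=o(\lambda)$. So $Y_1(\tau)=1-\frac\lambda2\int u^2+o(\lambda)$ and $Y_2(\tau)=O(\lambda^{1/2})$. For the second column, $\int|u|e^{-t/(2\lambda)}dt=o(\lambda^{1/2})$. So $Y_1=o(\lambda^{1/2})$ uniformly, and $Y_2(\tau)=o(\lambda)$. The second formula follows.
\end{proof}

\begin{lemma}\label{lem:WKB}
Let $W_n$ be traceless and holomorphic near $k_*$, and let $W_n\to W$ uniformly, with $W(k_*)^2\ne0$. Let $t_n\to\infty$. Then, in a fixed neighborhood of $k_*$ and for large $n$, the equation $Y'=t_nW_nY$ has a fundamental matrix $G_ne^{t_n\phi_n\sigma_3}$ with $\phi_n(k_*)=0$. Here $G_n\to G$ and $\phi_n\to\phi$ uniformly, $\det G=1$, and $G^{-1}WG=\phi'\sigma_3$.
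\end{lemma}

\begin{proof}
Choose holomorphic $G$ and $\phi$ with the last two properties and $\phi(k_*)=0$. Use $z=\phi(k)$ as the variable, and replace $Y$ by $G^{-1}Y$. The equation becomes $dY/dz=t_n(\sigma_3+o(1))Y$ on a small square $|\Re z|+|\Im z|\le\epsilon$, with a traceless coefficient. The ratio $m=Y_2/Y_1$ satisfies
\[
\frac{dm}{dz}=t_n\big(-2m+o(1)(1+|m|^2)\big).
\]
Take the solution equal to $e_1$ at $z=-\epsilon$. Every segment in the square that starts at $-\epsilon$ has a unit direction with real part at least $2^{-1/2}$. Along such a segment, $|m|$ decreases whenever $\epsilon_n\le|m|\le1$, for a suitable sequence $\epsilon_n\to0$. So $m=o(1)$ in the square, and $d\log Y_1/dz=t_n(1+o(1))$. After normalization at $z=0$, this solution is $(1,o(1))^Te^{t_n\phi_n}$ with $\phi_n\to z$.

In the same way, the solution equal to $(0,1)^T$ at $z=\epsilon$ is proportional to $(o(1),1)^T$. The determinant of the two solutions is constant. Normalizing it to $1$ gives the second column.
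\end{proof}

\end{document}
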